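\documentclass[11pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand*\diff{\mathop{}\!\textup{d}}
\newcommand{\G}{\textup{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}[1]{{C^{#1,\alpha}}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclarePairedDelimiter{\Abs}{\|}{\|}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

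\title{A short construction of shrinking coassociatives in generalised Kummer constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of Gutwein's theorem that Joyce's generalised Kummer constructions contain coassociative submanifolds, modelled on a torus times a holomorphic sphere, whose volume tends to zero in the orbifold limit. The proof uses a seminorm in which the linearised equation does not degenerate. Consequently, it needs no rate of convergence for the ambient $\G_2$-structures.
\end{abstract}

\section{Introduction}

A $4$-dimensional submanifold of a $\G_2$-manifold $(Y,\phi)$ is called coassociative if $\phi$ vanishes on it. It is then calibrated by $*\phi$~\cite{HL}, so its volume is a period of the class $[*\phi]$. Halverson and Morrison~\cite[Section~3]{HM} suggested that the positivity of these periods is one of the conditions which bound the moduli space of torsion-free $\G_2$-structures. This raises the problem of finding degenerations along which a calibrated submanifold loses all of its volume. In Joyce's generalised Kummer construction~\cite{Joyce}, associative examples were found by Dwivedi, Platt, and Walpuski~\cite{DPW} and coassociative ones by Gutwein~\cite{Gutwein}.

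Gutwein's main result~\cite[Proposition~4.2]{Gutwein} starts with a holomorphic sphere in one of the glued-in asymptotically locally Euclidean (ALE) spaces and sweeps it along a flat $2$-torus. It asserts that the resulting $4$-manifold can be perturbed to a coassociative for all small values of the gluing parameter $t$. The difficulty is that at the scale of the sphere, the torus has diameter of order $t^{-1}$, and the inverse of the linearised operator has norm of the same order. The contraction argument in~\cite{Gutwein} therefore requires the ambient $\G_2$-structure to agree with its model up to $o(t^2)$. This precision comes from Platt's refinement~\cite{Platt} of Joyce's existence theorem.

Our observation is that the factor $t^{-1}$ affects only one quantity: the size of the displacement $f$ in the flat normal direction. The model equation is translation invariant, so it involves $\diff f$ but not $f$. Moreover, the part of $\diff f$ that is constant along the spheres can be read off by integrating the linearised equation over them. Once $\Abs{f}_{C^0}$ is left out of the norm, no constant depends on the torus.

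Section~\ref{sec:background} records the two properties of the Kummer construction that we use. In Section~\ref{sec:perturbing} we prove a perturbation theorem which is uniform in the torus (Theorem~\ref{thm:perturbation}). Section~\ref{sec:examples} deduces Gutwein's result in full (Theorem~\ref{thm:main}). The argument does without Platt's theorem. It also does without the blow-up argument, the Liouville theorem, and the Lipschitz estimate for the nonlinear term used in~\cite[Section~3.1 and Appendix~A]{Gutwein}. The abstract perturbation result~\cite[Theorem~3.7]{Gutwein}, which is a step in the original proof, is neither used nor reproved. The error bound and the uniqueness that it yields in the Kummer construction are recovered in Remark~\ref{rem:rates}.

The statement of Theorem~\ref{thm:main}, the model submanifolds, and the form of the fixed point equation are taken from~\cite{Gutwein}, which builds on~\cite{DPW} and on McLean's deformation theory~\cite{McLean}. Splitting a form into its fibrewise harmonic part and a remainder is also done in~\cite{Gutwein,Platt}. The exponential weight in Section~\ref{sec:linear} is a classical device (see~\cite{Agmon}). So is the use of Schauder's fixed point theorem in place of a contraction (see~\cite{Ochoa} for a recent instance on the Kummer surface). What we add is the uniform estimate of Proposition~\ref{prop:linear} and the remark that it suffices for the nonlinear problem.

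\section{Background}\label{sec:background}

\subsection{The generalised Kummer construction}

\begin{example}\label{ex:model}
Let $X$ be a hyperkähler $4$-manifold with Kähler forms $\omega_1,\omega_2,\omega_3$. Each unit vector $\xi\in\R^3$ determines a complex structure $I_\xi$ with Kähler form $\sum_i\langle\xi,e_i\rangle\omega_i$. The form
\[
\phi\coloneqq\diff x_{123}-\sum_{i=1}^3\diff x_i\wedge\omega_i
\]
is a torsion-free $\G_2$-structure on $\R^3\times X$ and induces the product metric. Suppose that $G<\textup{SO}(3)\ltimes\R^3$ is a Bieberbach group and $\rho\colon G\to\Isom(X)$ is a homomorphism such that the diagonal action preserves $\phi$. This action is free, so $(\R^3\times X)/G$ is again a $\G_2$-manifold. We write $\Lambda\coloneqq G\cap\R^3$ for the lattice of translations.
\end{example}

Joyce's construction begins with a compact flat $\G_2$-orbifold. Near each component of its singular set, the orbifold is required to look like $(\R^3\times\mathbb{H}/\Gamma)/G$ with $\Gamma<\textup{Sp}(1)$ finite. For each component one chooses an ALE hyperkähler manifold $X$ asymptotic to $\mathbb{H}/\Gamma$ and a lift $\rho$ of the action of $G$. Gluing these in at a small scale $t>0$ gives a compact manifold $\hat Y_t$ with a closed $\G_2$-structure $\tilde\phi_t$, which is then corrected to a torsion-free one, $\phi_t$. We denote their metrics by $\tilde g_t$ and $g_t$ and refer to~\cite[Section~2]{DPW} for details.

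Fix one component, with data $(X,G,\rho)$. We use only the following two properties, for some fixed $\alpha\in(0,1)$.
\begin{itemize}
\item[(J1)] There are $\rho$-invariant open sets $X_t\subset X$, containing any given compact set once $t$ is small, such that $(\R^3\times X_t)/G$ is an open subset of $\hat Y_t$. On this subset
\[
\tilde\phi_t=\diff x_{123}-t^2\sum_i\diff x_i\wedge\omega_i .
\]
\item[(J2)] The form $\phi_t-\tilde\phi_t$ is exact and, with respect to the metric $t^{-2}\tilde g_t$,
\[
\eps_t\coloneqq\Abs{t^{-3}(\phi_t-\tilde\phi_t)}_{\hol{0}}\longrightarrow0\qquad\text{as }t\to0 .
\]
\end{itemize}
Property (J1) is part of the definition of $\tilde\phi_t$. Property (J2) holds with $\eps_t=O(t^{1/2})$ by Joyce's existence theorem~\cite{Joyce} in the Hölder form given by Walpuski~\cite[Proposition~4.20]{Walpuski}. The structures used in~\cite[Theorem~2.7]{Gutwein} are those of~\cite{Platt}. They satisfy (J2) with the stronger bound
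\begin{equation}\label{eq:Platt}
\Abs{t^{-3}(\phi_t-\tilde\phi_t)}_{\hol{1}}=O(t^{5/2}).
\end{equation}
Our proof applies to either choice.

\subsection{Holomorphic curves in ALE spaces}

The following fact is well known.

\begin{lemma}\label{lem:sphere}
A closed, connected, embedded $I_\xi$-holomorphic curve $\Sigma$ in an ALE hyperkähler $4$-manifold $X$ is a sphere.
\end{lemma}
\begin{proof}
By Kronheimer's classification~\cite{Kronheimer}, $X$ is diffeomorphic to the minimal resolution of $\mathbb{C}^2/\Gamma$, whose intersection form is negative definite. The class $[\Sigma]$ is non-zero because the Kähler form has positive integral over it. The canonical bundle is trivial, so adjunction gives $2\,\textup{genus}(\Sigma)-2=[\Sigma]^2<0$.
\end{proof}

\section{Perturbing the model coassociative}\label{sec:perturbing}

In this section $\Sigma\subset X$ is an embedded $I_{e_1}$-holomorphic sphere and $k\in\mathbb{N}_0$. (Theorem~\ref{thm:main} only needs $k=0$.) All constants depend only on $X$, $\Sigma$, $k$, and $\alpha$. Put
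\[
P\coloneqq\{x_1=0\}\subset\R^3\qquad\text{and}\qquad Z\coloneqq P\times\Sigma .
\]
On $\Sigma$, the forms $\omega_2$ and $\omega_3$ vanish and $\omega_1$ is the area form. In particular, $Z$ is coassociative.

We write a normal vector field along $Z$ as $u=fe_1+v$, where $f$ is a function on $Z$ and $v$ is normal to $\Sigma$ in $X$. By~\cite[Proposition~4.2]{McLean}, the assignment
\begin{equation}\label{eq:sigma}
u\mapsto\sigma_u\coloneqq(i_u\phi)|_Z=f\kappa+\diff x_2\wedge(i_v\omega_2)|_\Sigma+\diff x_3\wedge(i_v\omega_3)|_\Sigma,
\qquad\kappa\coloneqq\diff x_{23}-\omega_1|_\Sigma,
\end{equation}
identifies the normal bundle with the bundle of self-dual $2$-forms, $Z$ being oriented by $*\phi$. Note that $\kappa$ is parallel. We measure $u$ by the seminorm
\[
[u]_k\coloneqq\Abs{\diff f}_{\hol{k}}+\Abs{v}_{\hol{k+1}} .
\]

Choose $r>0$ such that $\Sigma$ has a geodesic tubular neighbourhood $U\subset X$ of radius $2r$, and let $W\coloneqq\R^3\times U$. For $[u]_k\le r$ the graph of $u$ is the embedding
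\[
J_u\colon Z\to W,\qquad J_u(y,z)\coloneqq\big(y+f(y,z)e_1,\ \exp_zv(y,z)\big).
\]
It is defined however large $f$ may be.

\begin{proposition}\label{prop:nonlinear}
Define $Q$ by $J_u^*\phi=\diff\sigma_u+Q(u)$. There is a constant $c_1$ such that for all $u$ with $[u]_k\le r$ and all $\psi\in\Omega^3(W)$,
\[
\Abs{Q(u)}_{\hol{k}}\le c_1[u]_k^2\qquad\text{and}\qquad\Abs{J_u^*\psi}_{\hol{k}}\le c_1\Abs{\psi}_{\hol{k}} .
\]
\end{proposition}
\begin{proof}
Translations of $\R^3$ preserve $\phi$. Hence the value of $J_u^*\phi$ at $(y,z)$ is a smooth function of $z$ and of the value of $j\coloneqq(\diff f,v,\nabla v)$ at that point; it depends neither on $y$ nor on $f$. This function vanishes at $j=0$. Its linear part in $j$ is $\partial_s|_{s=0}J_{su}^*\phi=\diff\sigma_u$, by Cartan's formula and $\diff\phi=0$. Taylor's theorem thus gives $Q(u)=B_{z,j}(j,j)$ for a smooth family $B$ of bilinear maps. As $\Sigma$ is compact, the first estimate follows from the product and chain rules in $\hol{k}$. The second follows from the same rules, because $\diff J_u$ is bounded in $\hol{k}$.
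\end{proof}

The next estimate is the heart of the matter. It is proved in Section~\ref{sec:linear}.

\begin{proposition}\label{prop:linear}
There is a constant $c_2$ such that every normal field $u$ along $Z$ with $\Abs{u}_{\hol{k+1}}<\infty$ satisfies
\[
[u]_k\le c_2\Abs{\diff\sigma_u}_{\hol{k}} .
\]
\end{proposition}

Now let $K<\Isom(\R^3)\times\Isom(X)$ be a group which preserves $\phi$ and $Z$, and which acts freely and properly discontinuously on $Z$ with compact quotient. We call a normal field $u$ \emph{normalised} if it is $K$-invariant and $\sigma_u$ is $L^2$-orthogonal to the harmonic forms on $Z/K$. In this case $f$ has a zero. Indeed, either some element of $K$ reverses $e_1$ and hence the sign of $f$, or $\kappa$ descends to a harmonic form and $2\int_{Z/K}f=\langle\sigma_u,\kappa\rangle_{L^2}=0$. Normalised fields therefore satisfy
\begin{equation}\label{eq:height}
\Abs{f}_{C^0}\le\diam(Z/K)\,\Abs{\diff f}_{C^0}.
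\end{equation}

\begin{theorem}\label{thm:perturbation}
There are constants $\eps_*,C>0$, independent of $K$, with the following property. Let $\psi$ be the pull-back to $W$ of a smooth exact $3$-form on $W/K$, and suppose that $\eps\coloneqq\Abs{\psi}_{\hol{k}}\le\eps_*$. Then there is a normalised $u\in\hol{k+1}$ with
\[
J_u^*(\phi+\psi)=0\qquad\text{and}\qquad[u]_k\le C\eps .
\]
If $\phi+\psi$ is a torsion-free $\G_2$-structure, then $u$ is smooth.
\end{theorem}
\begin{proof}
Set $C\coloneqq2c_1c_2$ and $\eps_*\coloneqq\min\{C^{-2},r/C\}$. Let $\mathcal{B}$ be the set of normalised $u$ with $[u]_k\le C\eps$. It is non-empty and convex. By~\eqref{eq:height} and the Arzelà--Ascoli Theorem it is compact in the $C^1$-topology.

The closed form $\phi$ vanishes on $Z/K$, which is a deformation retract of $W/K$. Hence $\phi+\psi=\diff\beta$ on $W/K$ for some $2$-form $\beta$. For $u\in\mathcal{B}$, the $\hol{k}$-form
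\[
\gamma(u)\coloneqq\diff\sigma_u-J_u^*(\phi+\psi)=-Q(u)-J_u^*\psi
\]
is therefore exact on $Z/K$: it equals $\diff(\sigma_u-J_u^*\beta)$, in the sense of distributions if $k=0$. By Hodge theory, $\gamma(u)=\diff\theta$ for the coexact form $\theta\coloneqq\diff^*\Delta^{-1}\gamma(u)\in\hol{k+1}$. As $*\theta$ is exact, the self-dual form $\theta+*\theta$ corresponds to a normalised field $E(u)$ with
\begin{equation}\label{eq:E}
\diff\sigma_{E(u)}=\diff\sigma_u-J_u^*(\phi+\psi).
\end{equation}
This equation determines $E(u)$ among normalised fields, since closed self-dual forms are harmonic.

Propositions~\ref{prop:nonlinear} and~\ref{prop:linear} give
\[
[E(u)]_k\le c_1c_2\,(C^2\eps^2+\eps)\le C\eps ,
\]
so $E$ maps $\mathcal{B}$ to itself. Equation~\eqref{eq:E} is preserved under $C^1$-limits of $u$ and $E(u)$. Thus $E$ has closed graph and, $\mathcal{B}$ being compact, is continuous. By Schauder's theorem~\cite[Theorem~11.1]{GT}, a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point. For such a point $u$, equation~\eqref{eq:E} reads $J_u^*(\phi+\psi)=0$.

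If $\phi+\psi$ is torsion-free, then $J_u(Z)$ is calibrated and hence stationary for the volume~\cite{HL}. Stationary submanifolds of class $\hol{1}$ are smooth~\cite[Chapter~6]{Morrey}. Since $J_u(Z)$ is transverse to the fibres of the projection $W\to Z$, the field $u$ is smooth as well.
\end{proof}

\subsection{The linear estimate}\label{sec:linear}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $\bar f(y)$ be the average of $f$ over $\Sigma_y\coloneqq\{y\}\times\Sigma$. We call $\sigma_u$ \emph{balanced} if $\bar f=0$.

\medskip\noindent\textbf{The fibre average.} By~\eqref{eq:sigma} we have $\int_{\Sigma_y}\sigma_u=-\Area(\Sigma)\bar f(y)$. Cartan's formula and Stokes' Theorem give
\[
\Area(\Sigma)\,\partial_e\bar f(y)=-\int_{\Sigma_y}i_e\diff\sigma_u\qquad\text{for }e\in P .
\]
Hence $\Abs{\diff\bar f}_{\hol{k}}\le c\Abs{\diff\sigma_u}_{\hol{k}}$. The form $\sigma\coloneqq\sigma_u-\bar f\kappa$ corresponds to the field $(f-\bar f)e_1+v$. It is balanced, and $\diff\sigma=\diff\sigma_u-\diff\bar f\wedge\kappa$. It therefore remains to show that
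\begin{equation}\label{eq:balanced}
\Abs{\sigma}_{\hol{k+1}}\le c\Abs{\diff\sigma}_{\hol{k}} .
\end{equation}

\medskip\noindent\textbf{The balanced part.} The harmonic forms on the sphere $\Sigma$ are spanned by $1$ and the area form. By~\eqref{eq:sigma}, the coefficients of $1$, $\diff x_2$, $\diff x_3$, and $\diff x_{23}$ in a balanced self-dual form $\tau$ are orthogonal to these on every $\Sigma_y$. Let $\lambda$ be the smallest positive eigenvalue of the Hodge Laplacian $\Delta_\Sigma$. Self-duality gives $|\diff^*\tau|=|\diff\tau|$. For smooth, compactly supported, balanced $\tau$ we thus obtain
\begin{equation}\label{eq:gap}
2\Abs{\diff\tau}_{L^2}^2=\big\langle(\Delta_P+\Delta_\Sigma)\tau,\tau\big\rangle_{L^2}\ge\lambda\Abs{\tau}_{L^2}^2 .
\end{equation}
The inequality extends to all balanced $\tau\in W^{1,2}(Z)$: approximate $\tau$ by smooth compactly supported self-dual forms and subtract their fibre averages.

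Let $\delta\coloneqq\sqrt{\lambda/8}$, fix $y_0\in P$, and put $w(y)\coloneqq e^{-\delta|y-y_0|}$. The form $w\sigma$ is balanced and lies in $W^{1,2}(Z)$. Since $|\diff w|\le\delta w$, inequality~\eqref{eq:gap} yields
\[
2\delta\Abs{w\sigma}_{L^2}\le\Abs{\diff(w\sigma)}_{L^2}\le\Abs{w\diff\sigma}_{L^2}+\delta\Abs{w\sigma}_{L^2}.
\]
Consequently $\Abs{w\sigma}_{L^2}\le\delta^{-1}\Abs{w}_{L^2}\Abs{\diff\sigma}_{C^0}$. Write $Z_s\coloneqq B_s(y_0)\times\Sigma$. The interior Schauder estimate for the elliptic operator $\diff+\diff^*$ now gives
\[
\Abs{\sigma}_{\hol{k+1}(Z_1)}\le c\big(\Abs{(\diff+\diff^*)\sigma}_{\hol{k}(Z_2)}+\Abs{\sigma}_{L^2(Z_2)}\big)\le c'\Abs{\diff\sigma}_{\hol{k}},
\]
where we used $\diff^*\sigma=-{*}\diff\sigma$ and $w\ge e^{-2\delta}$ on $Z_2$. By translation invariance the constants do not depend on $y_0$. This proves~\eqref{eq:balanced}.
\end{proof}

\section{Examples in generalised Kummer constructions}\label{sec:examples}

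Let $(\hat Y_t,\phi_t)$ and $(X,G,\rho)$ be as in Section~\ref{sec:background}. The following hypotheses are those of~\cite[Assumption~4.1 and Example~3.2]{Gutwein}.

\begin{assumption}\label{ass:data}
We are given a unit vector $\xi_1\in\R^3$ and a closed embedded $I_{\xi_1}$-holomorphic curve $\Sigma\subset X$. We are also given linearly independent vectors $\xi_2,\xi_3\in\Lambda$ in the plane $P\coloneqq\xi_1^\perp$ such that $\rho(\xi_2)$ and $\rho(\xi_3)$ preserve $\Sigma$.
\end{assumption}

Put $L\coloneqq\Z\xi_2+\Z\xi_3$ and $M\coloneqq(P\times\Sigma)/L$. Each basepoint $q\in\R^3$ determines a model immersion
\[
m_q\colon M\to(\R^3\times X)/G,\qquad[y,z]\mapsto[q+y,z].
\]
Embeddedness is governed by two further conditions, in which $T_q$ denotes the image of $q+P$ in $\R^3/\Lambda$.
\begin{itemize}
\item[(E1)] $L=\Lambda\cap P$ and $\rho(\Lambda)=\{1\}$.
\item[(E2)] $G/\Lambda=H_1\times H_2$, where every element of $H_2$ preserves the subset $T_q\times\Sigma$ of $(\R^3/\Lambda)\times X$, and every non-trivial element of $H_1$ maps it to a set disjoint from it.
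\end{itemize}

\begin{theorem}[{Gutwein~\cite[Proposition~4.2]{Gutwein}}]\label{thm:main}
Under Assumption~\ref{ass:data} there is a $T>0$ such that for all $q\in\R^3$ and $t\in(0,T)$ there is a $\phi_t$-coassociative immersion $\iota_t\colon M\to(\R^3\times X_t)/G\subset\hat Y_t$. As $t\to0$, these immersions converge uniformly to $m_q$ and
\[
\Vol(M,\iota_t^*g_t)=t^2\,|\xi_2\wedge\xi_3|\Area(\Sigma)\,\big(1+O(\eps_t)\big)\longrightarrow0 .
\]
If \textup{(E1)} and \textup{(E2)} hold, then $H_2$ acts freely on $M$ and, for sufficiently small $t$, the map $\iota_t$ descends to an embedding of $M/H_2$.
\end{theorem}
\begin{proof}
Rotate the coordinates of $\R^3$ together with the hyperkähler triple so that $\xi_1=e_1$, and move the origin to $q$. The translation conjugates $G$ but affects none of the constants of Section~\ref{sec:perturbing}. Let $K<G$ be the stabiliser of $Z=P\times\Sigma$. It contains $L$, so $Z/K$ is compact and covered by $M$. Let $K_t$ be the conjugate of $K$ which describes its action in the coordinates $x/t$.

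\medskip\noindent\textbf{Existence.} Every component of $Z/K$ is the quotient of $P\times\Sigma'$ by its stabiliser, for some component $\Sigma'$ of $\Sigma$. We treat these separately, so in this step we may assume that $\Sigma$ is connected. By Lemma~\ref{lem:sphere} it is then a sphere.

For small $t$ we have $U\subset X_t$, and the map
\[
\pi_t\colon W\to\hat Y_t,\qquad(x,p)\mapsto[tx,p],
\]
factors through $W/K_t$. By (J1) it satisfies $t^{-3}\pi_t^*\tilde\phi_t=\phi$, so it is a local isometry for $t^{-2}\tilde g_t$. By (J2),
\[
t^{-3}\pi_t^*\phi_t=\phi+\psi_t,
\]
where $\psi_t$ is exact on $W/K_t$ and $\Abs{\psi_t}_{\hol{0}}\le c\,\eps_t$. Theorem~\ref{thm:perturbation} therefore applies for all $t$ below some $T\le1$ which does not depend on $q$. It yields a smooth normalised field $u=fe_1+v$ with $[u]_0=O(\eps_t)$ such that
\begin{equation}\label{eq:iota}
\iota_t[y,z]\coloneqq\pi_t\big(J_u(y/t,z)\big)=\big[\,y+tf(y/t,z)e_1,\ \exp_zv(y/t,z)\,\big]
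\end{equation}
is a $\phi_t$-coassociative immersion of $Z/K$, and hence of $M$. We have $\diam(Z/K_t)\le t^{-1}\diam(Z/K)$, so~\eqref{eq:height} gives
\begin{equation}\label{eq:C0}
\Abs{tf}_{C^0}+\Abs{v}_{C^0}=O(\eps_t).
\end{equation}
In particular, $\iota_t$ converges uniformly to $m_q$.

\medskip\noindent\textbf{Volume.} The pull-back of $t^{-2}g_t$ under $\pi_t\circ J_u$ differs from the product metric on $Z$ by $O(\eps_t)$. In the product metric, $Z/t^{-1}L$ has volume $t^{-2}|\xi_2\wedge\xi_3|\Area(\Sigma)$. Multiplying by $t^4$ gives the stated formula.

\medskip\noindent\textbf{Embeddedness.} By (E1) we may identify $M$ with $T_q\times\Sigma\subset(\R^3/\Lambda)\times X$. The finite group $G/\Lambda$ acts freely on this product. By (E2), an element $h_1h_2$ preserves $M$ if $h_1=1$ and moves $M$ off itself otherwise. Thus $H_2$ acts freely on $M$, and $m_q$ descends to an embedding of $M/H_2$.

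Moreover, $M/H_2=Z/K$. Indeed, $K\to G/\Lambda$ has kernel $L$ and takes values in $H_2$. It is onto $H_2$, because a lift to $G$ of an element of $H_2$ maps $P$ to a $\Lambda$-translate of $P$ and so lies in $\Lambda K$.

The compact submanifold $m_q(M)\subset(\R^3\times X)/G$ does not depend on $t$. By~\eqref{eq:iota}, $\iota_t$ is the composition of its normal exponential map with a section of its normal bundle. By~\eqref{eq:C0} this section tends to zero uniformly. For small $t$ it lies in a disc bundle on which the exponential map is an embedding, and then $\iota_t$ embeds $M/H_2$.
\end{proof}

\begin{remark}\label{rem:rates}
Suppose that~\eqref{eq:Platt} holds. Taking $k=1$ in the proof gives $[u]_1=O(t^{5/2})$. Together with~\eqref{eq:height}, this is enough for the bound $\Abs{u}_{\hol{2}}=O(t^{3/2})$ of~\cite{Gutwein}.

The solution is then also locally unique. Let $u,u'$ be normalised solutions with $[u]_0,[u']_0\le s\le r$. Proposition~\ref{prop:linear}, the Mean Value Theorem, and~\eqref{eq:height} give
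\begin{align*}
[u-u']_0&\le c_2\Abs{Q(u)-Q(u')}_{\hol{0}}+c_2\Abs{J_u^*\psi_t-J_{u'}^*\psi_t}_{\hol{0}}\\
&\le c\,s\,[u-u']_0+c\Abs{\psi_t}_{\hol{1}}\Abs{u-u'}_{\hol{1}}\le c'(s+t^{3/2})\,[u-u']_0 .
\end{align*}
Hence $u=u'$ when $s$ and $t$ are small. The same argument works with $L$ in place of $K$, so our submanifolds coincide with Gutwein's.
\end{remark}

\begin{example}[{\cite[Example~4.4]{Gutwein}}]
Suppose that a component of the singular set is modelled on $(\R^3/\Lambda)\times\mathbb{H}/\{\pm1\}$. Let $\xi_2,\xi_3$ be part of a basis of $\Lambda$. Resolve the component by an Eguchi--Hanson space whose exceptional sphere is $I_{\xi_1}$-holomorphic for a unit vector $\xi_1\perp\xi_2,\xi_3$. Then (E1) and (E2) hold with $H_1=H_2=\{1\}$, and we obtain embedded coassociative copies of $T^2\times S^2$. The other examples in~\cite[Section~4]{Gutwein} likewise satisfy the hypotheses of Theorem~\ref{thm:main}.
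\end{example}

\begin{remark}
The last remark of~\cite[Section~4]{Gutwein} asks whether anything of $P\times\Sigma$ survives in $\hat Y_t$ when the plane $P$ is irrational. The uniformity in Theorem~\ref{thm:perturbation} gives an answer. Fix a small $t$ and write $\psi_t=\diff\eta$, where $\eta$ is pulled back from the compact manifold $\hat Y_t$. Let $y=(x_2,x_3)$ and choose $\chi\in C_c^\infty((-1,1)^2)$ equal to $1$ near the origin. Extend $\diff(\chi(y/n)\eta)$ periodically with respect to $2n\Z^2\subset P$. The result has $\hol{0}$-norm at most $c\,\eps_t+O(1/n)$, so for large $n$ Theorem~\ref{thm:perturbation} provides a solution $u_n$.

The maps $\pi_t\circ J_{u_n}\colon Z\to\hat Y_t$ have derivatives bounded in $\hol{0}$ and induce metrics uniformly equivalent to the product metric. They are $\phi_t$-coassociative on subsets that exhaust $Z$. A subsequence therefore converges in $C^1_{\textup{loc}}$, and its limit is a complete immersed $\phi_t$-coassociative copy of $\R^2\times S^2$.
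\end{remark}

\begin{thebibliography}{DPW23}

\bibitem[Agm82]{Agmon}
S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[DPW23]{DPW}
S.~Dwivedi, D.~Platt, and T.~Walpuski. Associative submanifolds in Joyce's generalised Kummer constructions. \emph{Comm. Math. Phys.} 401, 2023. arXiv:2202.00522.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem[Gut24]{Gutwein}
D.~Gutwein. Coassociative submanifolds in Joyce's generalised Kummer constructions. \emph{Pure Appl. Math. Q.} 20(2), 2024. Cited in the revised version, arXiv:2305.05561.

\bibitem[HL82]{HL}
R.~Harvey and H.~B. Lawson. Calibrated geometries. \emph{Acta Math.} 148:47--157, 1982.

\bibitem[HM16]{HM}
J.~Halverson and D.~R. Morrison. On gauge enhancement and singular limits in $\G_2$ compactifications of M-theory. \emph{J. High Energy Phys.} 2016(4):100, 2016.

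\bibitem[Joy96]{Joyce}
D.~D. Joyce. Compact Riemannian 7-manifolds with holonomy $\G_2$. I, II. \emph{J. Differential Geom.} 43:291--328 and 329--375, 1996.

\bibitem[Kro89]{Kronheimer}
P.~B. Kronheimer. A Torelli-type theorem for gravitational instantons. \emph{J. Differential Geom.} 29:685--697, 1989.

\bibitem[McL98]{McLean}
R.~C. McLean. Deformations of calibrated submanifolds. \emph{Comm. Anal. Geom.} 6:705--747, 1998.

\bibitem[Mor66]{Morrey}
C.~B. Morrey. \emph{Multiple integrals in the calculus of variations}. Springer, 1966.

\bibitem[Och26]{Ochoa}
C.~A. Ochoa Flores. Lagrangian mean curvature flow in the Kummer K3 surface. arXiv:2609.34923.

\bibitem[Pla20]{Platt}
D.~Platt. Existence of torsion-free $\G_2$-structures on resolutions of $\G_2$-orbifolds using weighted Hölder norms. arXiv:2011.00482.

\bibitem[Wal13]{Walpuski}
T.~Walpuski. $\G_2$-instantons on generalised Kummer constructions. \emph{Geom. Topol.} 17:2345--2388, 2013.

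\end{thebibliography}

\end{document}
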